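\documentclass[11pt]{amsart}
\usepackage[left=1.4in, right=1.4in, top=1in, bottom=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\br}{\operatorname{br}}

\title{A short proof of the 4-dimensional rational genus bound}
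\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Raoux showed that the breadth of the Heegaard Floer $\tau$ invariants of a rationally null-homologous knot bounds its rational slice genus from below. Their proof rests on an estimate for the $\tau$ invariants of arbitrary braided satellite links. We give a short proof that avoids this estimate. Summing a rational slice surface with its mirror image cancels the braid on its boundary, and leaves only a cable knot to be understood. One intersection count compares the Alexander gradings of a knot and its cable, with an error that depends only on the number of strands. Repeated connected sum then removes the error. The argument also proves the PL version of the bound.
\end{abstract}

\maketitle

\section{Introduction}

A homologically essential knot in a 3-manifold $Y$ bounds no oriented surface in $Y$ or in $Y\times[0,1]$. If its class has finite order, however, there are surfaces whose boundaries wrap around it several times, and one can ask how simple these can be. In dimension three this question leads to the rational genus of Calegari and Gordon \cite{CG}. Hedden and Raoux introduced its 4-dimensional counterpart, the rational slice genus $\lVert K\rVert_{Y\times[0,1]}$, and proved the following bound \cite[Theorem 1]{HR}. Our aim is to give a simpler proof.

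\begin{thm}[Hedden--Raoux]\label{thm:main}
If $K$ is a rationally null-homologous knot in a closed, oriented 3-manifold $Y$, then
\[\tau_{\max}(K)-\tau_{\min}(K)\le 2\lVert K\rVert_{Y\times[0,1]}+1.\]
\end{thm}

\noindent Each non-zero class $\xi\in\HFa(Y)$ has a level $\tau_\xi(K)$ in the knot filtration \cite{Raoux,RelAdj}, and the left side is the difference between the largest and smallest of these levels. The right side is defined as follows.

\begin{defn}[\cite{HR}]\label{defn:slice}
Let $\Sigma$ be a compact oriented surface without closed components. A smooth map $(\Sigma,\partial\Sigma)\to(Y\times[0,1],K\times\{1\})$ is a \emph{rational slice surface of degree $p$} if it embeds the interior of $\Sigma$ in the complement of $K\times\{1\}$ and restricts to an oriented $p$-fold covering $\partial\Sigma\to K$. The \emph{rational slice genus} is the infimum of $\max\{-\chi(\Sigma),0\}/2p$ over such surfaces of all degrees.
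\end{defn}

The $\tau$ invariants are normalized by a \emph{Seifert class}, meaning a class $\sigma\in H_2(Y,K;\Q)$ with $\partial\sigma=[K]$. We write
\[\br(K,\sigma)=\tau_{\max}(K,\sigma)-\tau_{\min}(K,\sigma)\]
for their \emph{breadth}. A rational slice surface of degree $p$ determines the Seifert class $[\Sigma]/p$ by projection to $Y$. We prove the bound one surface at a time.

\begin{restatable}{thm}{SurfaceBound}\label{thm:surface}
If $\Sigma$ is a rational slice surface of degree $p$ for $K\subset Y$, then
\[\br(K,[\Sigma]/p)\le \frac{p-\chi(\Sigma)}{p}.\]
\end{restatable}

\noindent Theorem \ref{thm:main} follows on taking the infimum. The Seifert class is suppressed in \cite{HR}, and it is unique when $Y$ is a rational homology sphere. When the breadth does depend on it, Theorem \ref{thm:main} has to be read with the surfaces and the $\tau$ invariants in the same class; see Remark \ref{rmk:class}.

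The proof has three steps. The first is topological. Near its boundary, $\Sigma$ traces out the closure of a $p$-braid $\beta$ around $K$, and the main difficulty in \cite{HR} is that $\beta$ is arbitrary. But the mirror image of $\Sigma$ traces out $\beta^{-1}$. Joining the two surfaces by $p$ bands gives a surface for $K\#-K\subset Y\#-Y$ whose braid is trivial, and $p-1$ further bands turn its boundary into a cable knot.

The second step is the inequality
\[\br(C)\ge p\br(J)-(p-1)\]
for a $p$-strand cable $C$ of any rationally null-homologous knot $J$. The breadth ignores an overall shift of the Alexander grading, so only grading differences are needed, and these are intersection numbers.

The third step removes the error $p-1$. We apply the ordinary slice genus bound for null-homologous knots \cite{RelAdj} to the cable of the sum of $m$ copies of $K\#-K$. The breadth and the genus both scale with $m$, while the error stays fixed.

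\subsection{Relation to earlier work}
The proof in \cite{HR} uses the same slice genus bound for null-homologous knots. To pass from it to Theorem \ref{thm:main}, Hedden and Raoux compute absolute Alexander gradings for cables, analyze the filtered complexes of highly twisted cables, and interpolate by crossing changes. They then prove a genus bound for link cobordisms, deduce an estimate for all braided satellite links, and optimize over the writhe and framing. None of these steps is needed here, and no result of \cite{HR} is used. Their longer route does yield more, namely estimates for the individual invariants $\tau_\xi$ of braided satellites, which we do not reprove.

Several of our ingredients have precedents. Representing a knot and its cable on one Heegaard diagram with three basepoints is an idea of Hedden \cite{Cabling,CablingII}, also used in \cite{HR}. For knots in $S^3$, Chen compared the two gradings on \emph{all} generators of Hedden's diagram \cite[Proposition 3.2]{Chen}. Lemma \ref{lem:gradings} is a relative form of Chen's comparison, valid in any 3-manifold, in which one 2-chain replaces the classification of generators. Band sums of rational Seifert surfaces appear in \cite{CG}, and of Seifert framed rational slice surfaces in \cite{PWY}. Wu and Yang \cite{WY} prove a $\nu^+$ bound for Seifert framed surfaces, whose boundary pattern is prescribed. Multiplying closed braids with bands, and homogenizing to remove a bounded error, are standard in the study of braid quasimorphisms; see \cite[Section 4]{Baader} and \cite[Appendix A]{FH}. Our contribution is to cancel the braid against its mirror image, and to observe that a relative cabling estimate then suffices.

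\subsection{Outline}
Section \ref{sec:background} states the facts we quote. Section \ref{sec:cables} proves the cabling inequality, and Section \ref{sec:sums} constructs sums of surfaces. Section \ref{sec:proof} proves Theorem \ref{thm:surface} and its PL version.

\section{Background}\label{sec:background}

All 3-manifolds are closed, connected and oriented. All knots are oriented and rationally null-homologous, and Floer homology has coefficients in $\Z/2\Z$. We write $-K\subset -Y$ for the result of reversing both orientations. If $\sigma$ is a Seifert class for $K$, then $-\sigma$ is one for $-K$. Seifert classes $\sigma_1,\sigma_2$ for $K_1,K_2$ determine a Seifert class $\sigma_1\natural\sigma_2$ for $K_1\#K_2\subset Y_1\#Y_2$, represented by the sum of representing chains and the band that joins the two knots.

\subsection{Rational slice surfaces}\label{sec:slice}
Let $V\cong S^1\times D^2$ be a framed tubular neighborhood of $K$. We identify $H_2(Y,K;\Q)$ with $H_2(Y,V;\Q)$ and with $H_2(Y\times[0,1],V\times\{1\};\Q)$.

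\begin{defn}
A \emph{$p$-braided surface} for $(K,\sigma)$ is a compact oriented surface without closed components, smoothly and properly embedded in $Y\times[0,1]$, whose boundary is the closure of a $p$-braid in $V\times\{1\}$ and whose homology class is $p\sigma$.
\end{defn}

As in \cite{HR}, a rational slice surface $\Sigma$ is taken to be proper and level-preserving on a collar of $\partial\Sigma$. For $t<1$ close to $1$, its intersection with $Y\times\{t\}$ is then an embedded link that is $C^1$-close to the covering $\partial\Sigma\to K$. This link is positively transverse to the meridian disks of $V$, so it is a closed $p$-braid. Thus the part of $\Sigma$ in $Y\times[0,t]$ is a $p$-braided surface for $(K,[\Sigma]/p)$, with the same Euler characteristic as $\Sigma$.

\subsection{The Alexander grading}
Let $(H,\alphas,\betas,w)$ be a weakly admissible Heegaard diagram for $Y=U_\alpha\cup_H U_\beta$. Suppose that $K$ lies on $H$ and is the union of an arc from $w$ to a point $z$ that misses $\alphas$ and an arc from $z$ to $w$ that misses $\betas$. Then $(H,\alphas,\betas,w,z)$ is a doubly pointed diagram for $K$. Each generator $\x$ of $\CFa(Y)$ has a relative $\SpinC$ structure $\spinc_{w,z}(\x)$ and an Alexander grading
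\[A_\sigma(\x)=\tfrac12\big(\langle c_1(\spinc_{w,z}(\x)),\sigma\rangle+1\big).\]
Adding $h\in H_2(Y;\Q)$ to $\sigma$ shifts the grading on the summand $\CFa(Y,\spinc)$ by $\frac12\langle c_1(\spinc),h\rangle$; see \cite[Section 2.1]{RelAdj}.

Each point of $\x$ lies on the boundaries of one $\alpha$ compressing disk and one $\beta$ compressing disk. Join the centers of these disks by an arc that runs inside them and crosses $H$ at that point, from $U_\alpha$ to $U_\beta$. Let $\gamma_\x$ be the sum of these arcs. For any two generators, $\gamma_\x-\gamma_\y$ is a 1-cycle in $Y\setminus K$, and up to sign it is Poincar\'e dual to $\spinc_{w,z}(\x)-\spinc_{w,z}(\y)$; see \cite[Lemma 3.11]{Links} or \cite[Lemma 4.7]{Juhasz}. (One usually pushes the two arcs of $K$ into the respective handlebodies. This isotopy misses every $\gamma_\x$.) So if $F$ is a rational 2-chain representing $\sigma$ with $\partial F=K$, then
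\begin{equation}\label{eq:difference}
A_\sigma(\x)-A_\sigma(\y)=\pm F\cdot(\gamma_\x-\gamma_\y),
\end{equation}
where the sign depends only on conventions. This holds whether or not $\x$ and $\y$ determine the same $\SpinC$ structure on $Y$.

\subsection{The $\tau$ invariants}
The grading of a non-zero chain is the largest grading of a generator appearing in it. For $0\ne\xi\in\HFa(Y)$, the invariant $\tau_\xi(K,\sigma)$ is the least grading of a cycle representing $\xi$. Its extreme values $\tau_{\max}$ and $\tau_{\min}$ depend only on the filtered homotopy type of the complex, and so not on the diagram. We need two standard properties.

\begin{lemma}\label{lem:formal}
The breadth satisfies
\begin{enumerate}
\item $\br(K_1\#K_2,\sigma_1\natural\sigma_2)\ge\br(K_1,\sigma_1)+\br(K_2,\sigma_2)$;
\item $\br(-K,-\sigma)=\br(K,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The K\"unneth formula gives
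\[\tau_{\xi_1\otimes\xi_2}(K_1\#K_2,\sigma_1\natural\sigma_2)=\tau_{\xi_1}(K_1,\sigma_1)+\tau_{\xi_2}(K_2,\sigma_2);\]
see \cite[Theorem 5.1]{Rational} and \cite[Section 2.2]{RelAdj}. For (1), apply this to two maximizing classes and to two minimizing classes, and subtract.

For (2), the diagram $(H,\betas,\alphas,w,z)$ represents $-K\subset -Y$, and its complex is dual to the original one. In \eqref{eq:difference} the chain $F$, the cycle $\gamma_\x-\gamma_\y$ and the ambient orientation all change sign, so the grading is negated up to an overall constant. A finite-dimensional filtered complex over a field is a direct sum of one-dimensional complexes and two-dimensional acyclic ones, and $\tau_{\max}$ and $\tau_{\min}$ are the extreme gradings of the one-dimensional summands. Dualizing therefore preserves their difference.
\end{proof}

Our only 4-dimensional input from Floer theory is the ordinary slice genus bound.

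\begin{theorem}[{\cite[Theorem 1 and Corollary 5.2]{RelAdj}}]\label{thm:integral}
Let $S\subset M\times[0,1]$ be a connected, oriented, smoothly and properly embedded surface whose boundary is a knot $C\subset M\times\{1\}$. Then $|\tau_\xi(C,[S])|\le g(S)$ for every non-zero $\xi\in\HFa(M)$. In particular, $\br(C,[S])\le 2g(S)$.
\end{theorem}

\noindent This is the relative adjunction inequality for the product cobordism. Its Chern class and self-intersection terms vanish, because $S$ capped off with a Seifert surface in the class $[S]$ is null-homologous.

\section{$\tau$ invariants of cables}\label{sec:cables}

Let $J\subset M$ be a knot with Seifert class $\sigma$ and tubular neighborhood $V$. A \emph{$p$-cable} of $J$, for $p\ge1$, is a simple closed curve $C$ on the torus $T=\partial V$ that is homologous in $V$ to $pJ$. Inclusion identifies $H_2(M,C;\Q)$ with $H_2(M,V;\Q)$, and under this identification $p\sigma$ is a Seifert class for $C$.

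\subsection{One Heegaard diagram for two knots}
Choose a meridian $\mu\subset T$ that crosses $C$ in exactly $p$ points, all with the same sign, and a second meridian $\mu'$ disjoint from $\mu$. Starting at a point $w\in C\setminus\mu$ and following the orientation of $C$, choose arcs $a\subset a'\subset C$ such that $a$ contains just the first point of $C\cap\mu$ and $a'$ contains all $p$. Call their terminal points $z$ and $z'$; we take these off $\mu$. Close up $a$ to a simple closed curve $\lambda$ by an arc in the annulus $T\setminus\mu$. Since $\lambda$ crosses $\mu$ once, with the same sign as $C$, it is isotopic in $V$ to $J$. We use it in place of $J$.

Let $E\subset T$ be a disk that misses $C\cup\lambda\cup\mu\cup\mu'$. Attach 1-handles to $V$, with feet in $E$, along a tunnel system for $J$. This gives a handlebody $U_\beta$ whose complement $U_\alpha$ is also a handlebody. Let $H$ be their common boundary, and let $\betas$ consist of $\mu$ and the belt circles of the 1-handles. Choose curves $\alphas$ for $U_\alpha$ so that $(H,\alphas,\betas,w)$ is weakly admissible \cite[Section 5]{HolDisk}. Finally, make $\alphas$ disjoint from $a'$ by finger moves along $a'$, away from $w$ and past $z'$. These moves change a periodic domain only in a thin neighborhood of $a'$. Its positive and negative multiplicities therefore persist, and the diagram remains admissible.

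Now $a$ and $a'$ miss $\alphas$, while $\lambda\setminus a$ and $C\setminus a'$ miss $\betas$. So the basepoints $(w,z)$ describe $J$, and the basepoints $(w,z')$ describe $C$. We obtain two Alexander gradings on the single complex $\CFa(H,\alphas,\betas,w)$: a grading $A$ for $(J,\sigma)$ and a grading $A'$ for $(C,p\sigma)$.

\subsection{Comparing the gradings}

\begin{lemma}\label{lem:gradings}
There is a constant $c$ such that $c\le A'(\x)-pA(\x)\le c+p-1$ for every generator $\x$.
\end{lemma}

\begin{proof}
The cycle $C-p\lambda$ has intersection number zero with $\mu$, so it is homologous in $T$ to $q\mu'$ for some integer $q$. Choose a 2-chain $D$ in $T$ with
\[\partial D=C-p\lambda-q\mu'.\]
After adding a multiple of $T$, we may assume that $D$ has multiplicity zero on $E$, so that it lies in $H$. Let $\Delta\subset V$ be a meridian disk bounded by $\mu'$ and disjoint from the $\beta$ compressing disks. If $F$ represents $\sigma$ and $\partial F=\lambda$, then $pF+D+q\Delta$ has boundary $C$. It represents $p\sigma$, because $D+q\Delta$ lies in $V$. Applying \eqref{eq:difference} to both knots gives
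\[(A'-pA)(\x)-(A'-pA)(\y)=\pm(D+q\Delta)\cdot(\gamma_\x-\gamma_\y).\]

The disk $\Delta$ misses $\gamma_\x$ and $\gamma_\y$. The chain $\gamma_\x$ crosses $H$ exactly at the points of $\x$. One of these points, $x$, lies on $\mu$, and the others lie on the 1-handles, where $D$ vanishes. Define $y\in\mu$ in the same way. Up to sign, the right side is then the difference between the multiplicities of $D$ at $x$ and at $y$.

Travel along $\mu$ from $x$ to $y$ in the direction that avoids the point $\mu\cap\lambda$, which is one of the $p$ points of $\mu\cap C$. This path misses $\lambda$ and $\mu'$, and it crosses $C$ at most $p-1$ times. Hence the two multiplicities differ by at most $p-1$. Take $c$ to be the minimum of $A'-pA$ over the generators.
\end{proof}

\begin{prop}\label{prop:cable}
If $C$ is a $p$-cable of $J$, then $\br(C,p\sigma)\ge p\br(J,\sigma)-(p-1)$.
\end{prop}

\begin{proof}
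By Lemma \ref{lem:gradings}, we have $pA+c\le A'\le pA+c+p-1$ on generators. Take the maximum over the generators in a cycle, and then the minimum over the cycles in a non-zero class $\xi$. This gives
\[p\,\tau_\xi(J)+c\le\tau_\xi(C)\le p\,\tau_\xi(J)+c+p-1.\]
Thus $\tau_{\max}(C)\ge p\,\tau_{\max}(J)+c$ and $\tau_{\min}(C)\le p\,\tau_{\min}(J)+c+p-1$. Now subtract.
\end{proof}

\section{Sums of braided surfaces}\label{sec:sums}

For a $p$-braided surface $\Sigma$, put $e(\Sigma)=p-\chi(\Sigma)$.

\begin{lemma}\label{lem:sum}
Fix $p\ge 1$.
\begin{enumerate}
\item If $\Sigma$ is a $p$-braided surface for $(K,\sigma)$ with braid $\beta$, then $-\Sigma\subset(-Y)\times[0,1]$ is a $p$-braided surface for $(-K,-\sigma)$ with braid $\beta^{-1}$.
\item If $\Sigma_i$ is a $p$-braided surface for $(K_i,\sigma_i)$ with braid $\beta_i$, for $i=1,2$, then $(K_1\#K_2,\sigma_1\natural\sigma_2)$ has a $p$-braided surface $\Sigma$ with braid $\beta_1\beta_2$ and with $e(\Sigma)=e(\Sigma_1)+e(\Sigma_2)$.
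\end{enumerate}
\end{lemma}

\begin{proof}
For (1), frame $-K\subset -Y$ by composing the framing of $K$ with the reflection $(\theta,u)\mapsto(-\theta,u)$ of $S^1\times D^2$. In these coordinates, $-\partial\Sigma$ is the loop $\beta$ of configurations in $D^2$ run backwards, which is $\beta^{-1}$.

For (2), the projection of $\Sigma_i$ to $Y_i$ is compact and has measure zero. So some ball in $Y_i$ misses both this projection and the neighborhood $V_i$ of $K_i$. Forming $Y_1\#Y_2$ along these balls embeds $\Sigma_1\sqcup\Sigma_2$ in $(Y_1\#Y_2)\times[0,1]$.

Let $R_i=S^1\times[-1,1]\subset V_i$ be the framing annulus. Over a short arc of $S^1$ where the braid is closed up, we may assume that $\partial\Sigma_i$ consists of $p$ parallel strands in $R_i$, numbered in increasing order along $[-1,1]$. Over these arcs, join the edges $S^1\times\{1\}$ of $R_1$ and $R_2$ by a strip that respects their orientations and crosses the summing sphere once. Along the strip, attach an oriented band between the two strands numbered $p$. The two strands numbered $p-1$ now face each other, so we can attach a band between them, and so on. Place the $p$ bands at successive levels of a collar added to $(Y_1\#Y_2)\times[0,1]$, and call the resulting surface $\Sigma$.

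For each $j$, the $j$th strand leaving either braid now enters the other braid as its $j$th strand, and the connecting strands run parallel to $K_1\#K_2$. So $\partial\Sigma$ is the closure of $\beta_1\beta_2$ in a framed neighborhood of $K_1\#K_2$. The class of $\Sigma$ differs from $p(\sigma_1\natural\sigma_2)$ by a 2-cycle in a neighborhood of the union of $V_1$, $V_2$ and the strip. This neighborhood is a handlebody, so the two classes agree. Finally, $\chi(\Sigma)=\chi(\Sigma_1)+\chi(\Sigma_2)-p$, which is the stated formula for $e$.
\end{proof}

\section{The rational genus bound}\label{sec:proof}

We can now prove the main result, which we recall.

\SurfaceBound*

\begin{proof}
Put $\sigma=[\Sigma]/p$. By Section \ref{sec:slice}, we may regard $\Sigma$ as a $p$-braided surface for $(K,\sigma)$, with some braid $\beta$. Fix $m\ge1$. Let $J\subset M$ be the connected sum of $m$ copies of $K\subset Y$ and $m$ copies of $-K\subset -Y$, and let $\sigma_J$ be the corresponding sum of the classes $\pm\sigma$. By Lemma \ref{lem:formal},
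\[\br(J,\sigma_J)\ge 2m\br(K,\sigma).\]
By Lemma \ref{lem:sum}, $(J,\sigma_J)$ has a $p$-braided surface $\Sigma_J$ with $e(\Sigma_J)=2m\,e(\Sigma)$, whose braid $\beta^m\beta^{-m}$ is trivial.

Attach $p-1$ positively half-twisted bands to $\Sigma_J$, one between each pair of adjacent strands, inside the tubular neighborhood of $J$. The resulting surface $S$ has class $p\sigma_J$, and its boundary is isotopic in that neighborhood to the $(p,1)$-cable $C$ of $J$. Since $C$ is a knot and $S$ has no closed components, $S$ is connected, and
\[2g(S)=1-\chi(S)=p-\chi(\Sigma_J)=2m\,e(\Sigma).\]
Proposition \ref{prop:cable} and Theorem \ref{thm:integral} now give
\[2mp\br(K,\sigma)-(p-1)\ \le\ \br(C,p\sigma_J)\ \le\ 2g(S)\ =\ 2m\,\big(p-\chi(\Sigma)\big).\]
Divide by $2mp$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The right side of Theorem \ref{thm:surface} is at most $\max\{-\chi(\Sigma),0\}/p+1$. Take the infimum over $\Sigma$ and $p$.
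\end{proof}

\begin{remark}\label{rmk:class}
If $\HFa(Y)$ is supported in torsion $\SpinC$ structures, then the $\tau$ invariants do not depend on $\sigma$, and the infimum runs over all rational slice surfaces. Otherwise, there are $\spinc$ and $h\in H_2(Y;\Z)$ with $\HFa(Y,\spinc)\ne0$ and $\langle c_1(\spinc),h\rangle\ne0$. The conjugate of $\spinc$ also has non-zero Floer homology, and replacing $\sigma$ by $\sigma+nh$ shifts these two summands in opposite directions. So $\br(K,\sigma+nh)\to\infty$ as $n\to\infty$, even for the unknot, and no bound can hold for a Seifert class unrelated to the surface. For such $Y$, Theorem \ref{thm:surface} gives Theorem \ref{thm:main} for each $\sigma$, with the infimum taken over surfaces with $[\Sigma]=p\sigma$. It also gives $\inf_\sigma\br(K,\sigma)\le 2\lVert K\rVert_{Y\times[0,1]}+1$ with no restriction on the surfaces.
\end{remark}

\subsection{The PL bound}
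Hedden and Raoux extend their bound to PL surfaces, using the fact that local knots do not affect the breadth. Their observation fits into the proof above. Here a PL surface is one that is smooth except at finitely many interior points, where it is the cone on a knot in $S^3$.

\begin{cor}
Theorems \ref{thm:main} and \ref{thm:surface} hold for PL rational slice surfaces.
\end{cor}

\begin{proof}
The constructions above leave the cone points untouched, so they produce a PL surface $S$ with boundary $C$. Join its cone points to $C$ by disjoint arcs on $S$, and delete neighborhoods of these arcs from $M\times[0,1]$. What remains is a smooth surface of the same genus in a copy of $M\times[0,1]$. Its boundary is $C\#C_0$ for some knot $C_0\subset S^3$, and its class is $[S]\natural\sigma_0$, where $\sigma_0$ is the Seifert class of $C_0$. Lemma \ref{lem:formal}(1) and Theorem \ref{thm:integral} give
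\[\br(C,[S])\le\br(C\#C_0,[S]\natural\sigma_0)\le 2g(S).\]
The rest of the proof is unchanged.
\end{proof}

\end{document}
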